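# A short proof of the geometric criteria for Hajłasz–Sobolev imbeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Zhou proved that John domains support the Hajłasz–Sobolev–Poincaré imbedding and that weak carrot domains support the Hajłasz–Trudinger imbedding. He also proved the converses under a separation or slice property, and showed that the first imbedding implies LLC(2). We give a short, self-contained proof of all these statements. Beyond basic measure theory, the only result we use is the $L^2$ bound for the Hardy–Littlewood maximal operator.

## 1. The theorem

### Definitions

Let $n\ge2$ and $0<s\le1$. Let $\Omega\subsetneq\mathbb R^n$ be a domain and put $d(x)=\operatorname{dist}(x,\partial\Omega)$. Call a pair $(y,w)$ in $\Omega$ *close* if $|y-w|<d(y)/2$. A measurable $g\ge0$ is a *gradient* of a measurable function $u$ if
$$|u(y)-u(w)|\le |y-w|^s\,(g(y)+g(w))\tag{1}$$
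for all close pairs of points outside some null set.

The quantity $\|u\|_{\dot M^{s,p}_{\rm ball}(\Omega)}$ is the infimum of $\|g\|_p$ over all gradients. On $\mathbb R^n$ it is defined in the same way, with all pairs counted as close. We call $\Omega$ an *extension domain* if each $u\in\dot M^{s,p}_{\rm ball}(\Omega)$ extends to $\mathbb R^n$ with this quantity increased by at most a fixed factor.

For $0<p<n/s$ put
$$q=\frac{np}{n-sp},\qquad \alpha=\frac n{n-s},\qquad \phi(t)=e^{t^\alpha}-1,$$
and let $\|f\|_\phi=\inf\{t>0:\int_\Omega\phi(|f|/t)\le1\}$. For bounded $\Omega$, the two imbeddings assert that, for all $u$ and all gradients $g$ of $u$,
$$\inf_{c}\|u-c\|_{q}\le C\|g\|_p,\tag{HSP}$$
$$\inf_{c}\|u-c\|_{\phi}\le C\|g\|_{n/s}.\tag{HT}$$
The norm $\|\cdot\|_\phi$ dominates a multiple of the $L^1$ norm, and so does $\|\cdot\|_q$ when $p\ge n/(n+s)$. For such a norm, $\|u-u_\Omega\|\le C\|u-c\|$ for every $c$. Thus these are the imbeddings of [Z], where $c$ is the mean $u_\Omega$.

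The *quasihyperbolic length* of a curve $\gamma$ is $\int_\gamma|dz|/d(z)$, and $k$ denotes the associated distance. Each of the first four conditions below is required for some $o\in\Omega$, some $A\ge1$, and every $x\in\Omega$. All curves lie in $\Omega$.

* **John.** $\Omega$ is bounded, and some curve $\gamma$ from $x$ to $o$, parametrized by arclength, satisfies $t\le A\,d(\gamma(t))$.
* **Weak carrot.** $k(x,o)\le A\log(A/d(x))$.
* **Separation.** Some curve $\gamma$ from $x$ to $o$ has the following property. For each $t$, with $B=B(\gamma(t),A\,d(\gamma(t)))$, no point of $\gamma([0,t])\setminus B$ can be joined to $o$ in $\Omega\setminus\partial B$.
* **Slice.** There are a curve $\gamma$ from $x$ to $o$ and disjoint nonempty open sets $S_0,\dots,S_j\subset\Omega$, of diameters $D_i$, such that:
  * (S1) for $0<i<j$, every rectifiable curve from $x$ to $o$ has length at least $D_i/A$ in $S_i$;
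  * (S2) $d\le AD_i$ on $S_i$;
  * (S3) each $z\in\gamma$ lies in some $\overline{S_i}$ with $D_i\le A\,d(z)$.
* **LLC(2).** There is $b>0$ such that, for all $z\in\mathbb R^n$ and $r>0$, any two points of $\Omega\setminus B(z,r)$ can be joined in $\Omega\setminus B(z,br)$.

We have kept only the part of the slice property [Z, Definition 2.4] that we need. Its item (ii) is (S1). The ball $B(x_i,d(x_i)/C)\subset S_i$ in item (iv) gives (S2) with $A=C+1$. Item (iii) and the first half of (iv) give (S3), whether both are read with $S_i$ or both with $\overline{S_i}$. Closures must be intended, since otherwise connectedness of $\gamma$ forces $j=0$.

**Theorem.** *Let $n\ge2$, $0<s\le1$ and $0<p<n/s$.*

* **(A)** *Every John domain satisfies (HSP).*
* **(B)** *Every weak carrot domain is bounded and satisfies (HT).*
* **(C)** *A bounded domain that satisfies (HSP), or is an $\dot M^{s,p}_{\rm ball}$-extension domain, is LLC(2).*
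* **(D)** *A bounded domain with (HSP) and the separation property is a John domain.*
* **(E)** *A bounded domain with (HT) and the slice property is a weak carrot domain.*

This contains Theorems 1.1, 1.2 and 1.3 of [Z]. The restriction $p>n/(n+s)$ made there is not needed.

### Previous proofs

For classical Sobolev functions, (A) is due to Reshetnyak, Martio and Bojarski (see [Bo]), (B) to Smith and Stegenga [SS1, SS2], and (D) and (E) to Buckley and Koskela [BK1, BK2]. Special cases of (C) are due to Gehring–Martio and Koskela; see [Z].

Zhou's is the only proof of the whole theorem that I know. It relies on:

* Hajłasz's imbedding on balls [H], and a Trudinger inequality on balls derived from Riesz potential estimates;
* Boman chains, Besicovitch's covering theorem and the Fefferman–Stein vector-valued maximal inequality;
* the exponential integrability of $k$ [SS1];
* the fact that the constant $1/2$ in the definition of close pairs can be changed [KS];
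* a curve modification theorem of Martio and Sarvas [MS].

Zhou notes that (A) also follows from the general theory of Chua and Wheeden.

Recently Alvarado, Dughayshim and Hajłasz [ADH] gave an elementary level-set proof of both imbeddings when (1) holds for *all* pairs. This can replace the two inequalities on balls, but it leaves the passage from balls to $\Omega$. Later analogues of (C) and (D), such as [DIV, LZ], use an iteration over radii that successively halve a measure, as does [Z].

### What is new

The contribution is the proof, which assumes none of the results just listed.

1. For (A) and (B) we prove no inequality on balls and never average $u$. We sum (1) along one finite chain of points, whose first step is determined by the value $g(x)$. This gives the pointwise bounds (3) and (4) below, which we integrate.
2. The Smith–Stegenga integrability theorem is obtained from the same chain construction and Fubini's theorem.
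3. For (C) we use two explicit cutoffs. Taking an infimum replaces the iteration, and no base point is needed.
4. For (E) we take the gradient to be a maximum rather than a sum, so no overlap estimate is needed.

Several ingredients are familiar. Last-exit chains are standard; see [HK]. Passing through points where $g$ is small is Hajłasz's idea [H], and the splitting of the sum in (A) is Hedberg's [He]. Lemma 2 combines a count of good scales, in the spirit of [SS1, KR], with the ordering trick from Khas'minskii's lemma. The comparison of upper and lower volume bounds in (C), and the test function in (E), come from [BK1, BK2]. Lower volume bounds from cutoffs go back to Carron and Akutagawa; see also [KMR].

Below, $C$ may depend on $n,s,p,\Omega$ and the data in the hypotheses. It never depends on the functions, points or radii under consideration.

## 2. Chains

**Lemma 1.** *Let $\gamma:[0,1]\to\Omega$ be a curve, and let $\delta$ be a $1$-Lipschitz function on $\Omega$ with $0<\delta\le d$. There are $0=t_0<\dots<t_N=1$ such that*
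$$x_i=\gamma(t_i),\qquad r_i=\delta(x_i),\qquad B_i=B(x_i,r_i/20)$$
*have the following properties.*

* **(a)** *$|x_{i+1}-x_i|\le r_i/4$, and $B_0,\dots,B_{N-1}$ are disjoint.*
* **(b)** *Let $z\in\mathbb R^n$, $r>0$ and $\lambda\ge1$. At most $(21\lambda)^n$ indices $i<N$ satisfy $|x_i-z|\le\lambda r$ and $r_i\ge r$. In particular, among the $i<N$ with $|x_i-z|\le\lambda r_i$, at most $(42\lambda)^n$ have $r_i$ in a given dyadic interval $[2^l,2^{l+1})$.*
* **(c)** *If $\gamma$ is rectifiable, at most $1+5\int_\gamma|dz|/d(z)$ indices $i<N$ satisfy $r_i=d(x_i)$.*

*Proof.* Given $t_i<1$, let $t_{i+1}$ be the last time at which $\gamma$ is in $\overline B(x_i,r_i/4)$. Then $t_{i+1}>t_i$, and $|x_{i+1}-x_i|=r_i/4$ unless $t_{i+1}=1$. The process stops because $\gamma$ is uniformly continuous and $\min_\gamma\delta>0$.

For $i<j<N$ we have $r_i\le4|x_i-x_j|$, hence $r_j\le5|x_i-x_j|$. So $B_i\cap B_j=\emptyset$, which proves (a).

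In (b), the balls $B(x_i,r/20)$ are disjoint and lie in $B(z,21\lambda r/20)$. Compare volumes.

In (c), if $i<N-1$ and $r_i=d(x_i)$, then $\gamma|_{[t_i,t_{i+1}]}$ begins with an arc of length $r_i/4$ on which $d\le5r_i/4$. This arc has quasihyperbolic length at least $1/5$. ∎

## 3. The imbeddings

### The common estimate

Let $\Omega$ be bounded and let $0<p\le n/s$. By homogeneity we may assume that $u$ has a gradient $g$ with $\|g\|_p\le1$. Set $g=\infty$ on the exceptional null set for (1), and $g=0$ outside $\Omega$. Fix a point $a\in B(o,d(o)/2)$ with $g(a)\le C$.

Let $x\in\Omega$ with $g(x)<\infty$. Take a curve from $x$ to $o$ and continue it along the segment $[o,a]$. Apply Lemma 1 to the resulting curve, with
$$\delta(y)=\min\{d(y),\ \varepsilon+|y-x|\},\qquad \varepsilon=(1+g(x))^{-p/n}.$$
Put $y_0=x$ and $y_N=a$, and choose any $y_i\in B_i$ with $g(y_i)<\infty$ for $0<i<N$. Since $\frac34r_i\le r_{i+1}\le\frac54r_i$,
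$$|y_i-y_{i+1}|\le\left(\tfrac1{20}+\tfrac14+\tfrac1{16}\right)r_i<\min\left\{r_i,\ r_{i+1},\ \tfrac12d(y_i)\right\}.$$
So (1) applies to consecutive points and gives
$$|u(x)-u(a)|\le2\sum_{i=0}^Nr_i^s\,g(y_i).$$
Now use $r_0\le\varepsilon$ and $r_N^sg(a)\le C$, and take the infimum over each intermediate $y_i$:
$$|u(x)-u(a)|\le C(1+g(x))^{1-sp/n}+2\sum_{0<i<N}r_i^s\inf_{B_i}g.\tag{2}$$

### Proof of (A)

Let $M$ be the Hardy–Littlewood maximal operator and put
$$G=1+g+\big(M(g^{p/2})\big)^{2/p}.$$
The $L^2$ bound for $M$ gives $\int_\Omega G^p\le C$.

Let $G(x)<\infty$ and use a John curve in (2). Then $|y-x|\le Cd(y)$ along the curve, including on $[o,a]$, where $d\ge d(o)/2$. Hence $|x_i-x|\le Cr_i$, and $B_i\subset B(x,Cr_i)$. Averaging $g^{p/2}$ and $g^p$ over $B_i$ gives
$$\inf_{B_i}g\le C\min\{G(x),\ r_i^{-n/p}\}.$$
By Lemma 1(b), the sum in (2) is therefore at most
$$C\sum_{l\in\mathbb Z}2^{ls}\min\{G(x),\ 2^{-ln/p}\}\le C\,G(x)^{1-sp/n}.$$
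The last step splits the series at $2^l=G(x)^{-p/n}$ into two geometric series, which converge because $0<s<n/p$. Since $q(1-sp/n)=p$, we obtain
$$|u(x)-u(a)|^q\le C\,G(x)^p.\tag{3}$$
Integration gives (HSP). ∎

### Proof of (B)

We first check boundedness. Join $o$ to $x$ by a curve $\gamma$ of quasihyperbolic length at most $k(o,x)+1$, parametrized by that length. Then $k(o,\gamma(t))\ge t-1$, so the weak carrot condition gives $d(\gamma(t))\le Ae^{(1-t)/A}$. The Euclidean length $\int d(\gamma(t))\,dt$ is thus at most $A^2e^{1/A}$.

On any bounded domain put
$$L(x)=\log\frac{e\operatorname{diam}\Omega}{d(x)}\ \ge1.$$
The weak carrot condition is then equivalent to $k(x,o)\le CL(x)$.

Take $p=n/s$, and in (2) use a curve of quasihyperbolic length at most $CL(x)$. We have $r_i^s\inf_{B_i}g\le C\|g\|_{L^p(B_i)}$. The balls are disjoint and $1-1/p=1/\alpha$, so Hölder's inequality gives
$$|u(x)-u(a)|^\alpha\le CN.$$

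By Lemma 1(c), at most $CL(x)$ indices $i<N$ have $r_i=d(x_i)$. For the others, $r_i=\varepsilon+|x_i-x|$ lies in $[\varepsilon,\operatorname{diam}\Omega]$. By Lemma 1(b) there are at most $C(1+\log(1/\varepsilon))$ of these. Hence
$$|u(x)-u(a)|^\alpha\le C\big(L(x)+\log(1+g(x))\big).\tag{4}$$

Let $\eta$ be as in Lemma 2 below. For a small constant $\sigma>0$, (4) gives
$$\int_\Omega e^{\sigma|u-u(a)|^\alpha}\le\int_\Omega e^{\eta L/2}(1+g)^{p/2}\le\int_\Omega\big(e^{\eta L}+(1+g)^p\big)\le C.$$
By convexity, $\phi(t/C)\le\phi(t)/C$ for $C\ge1$. So $\|u-u(a)\|_\phi\le C$, which is (HT). ∎

**Lemma 2.** *In a weak carrot domain, $\int_\Omega e^{\eta L}<\infty$ for some $\eta>0$.*

*Proof.* Apply Lemma 1 with $\delta=d$. By part (c), there is a constant $\lambda\ge1$ such that each $x$ is joined to $o$ by a chain with $N\le\lambda L(x)/2$. Define
$$\Gamma(x)=\{y\in\Omega:|x-y|\le2\lambda d(y)\},\qquad W(x)=\int_{\Gamma(x)}\frac{dy}{d(y)^n}.$$

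Put $h_i=d(x)+|x-x_i|$, so that $h_i\ge r_i$ and $h_{i+1}\le h_i+r_i$. Let $\nu$ be the number of $i<N$ with $h_i\le\lambda r_i$. Then
$$L(x)-L(o)\le\log\frac{h_N}{h_0}\le\sum_{i<N}\frac{r_i}{h_i}\le\nu+\frac N\lambda\le\nu+\frac{L(x)}2.$$
Each of the $\nu$ corresponding disjoint balls $B_i$ lies in $\Gamma(x)$ and contributes at least $1/C$ to $W(x)$. Thus $L\le C(1+W)$, and it suffices to show that $W$ is exponentially integrable.

Write $W(y_0)^m$ as an integral over $(y_1,\dots,y_m)\in\Gamma(y_0)^m$. At the cost of a factor $m!$, restrict it to $d(y_1)\le\dots\le d(y_m)$. On this set, $|y_{i-1}-y_i|\le4\lambda d(y_i)$ for $1\le i\le m$. Therefore
$$\int_\Omega W^m\le m!\int_{\Omega^{m+1}}\prod_{i=1}^m\frac{\chi_{\{|y_{i-1}-y_i|\le4\lambda d(y_i)\}}}{d(y_i)^n}\,dy_0\cdots dy_m\le m!\,\kappa^m|\Omega|,$$
where $\kappa=|B(0,4\lambda)|$. Indeed, each of the integrations in $y_0,\dots,y_{m-1}$, done in this order, contributes at most $\kappa$. Summing the exponential series gives $\int_\Omega e^{W/(2\kappa)}\le2|\Omega|$. ∎

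## 4. The converses

### Proof of (C)

A bounded extension domain satisfies (HSP): extend $u$ and apply (A) in a ball containing $\Omega$. So (C) follows from the next lemma.

**Lemma 3.** *Let $\Omega$ be bounded and satisfy (HSP). There is $K>1$ such that, for all $z\in\mathbb R^n$ and $r>0$, any two points of $\Omega\setminus B(z,Kr)$ can be joined in $\Omega\setminus\overline B(z,r)$.*

*Proof.* Put $F=\overline B(z,r)$. At most one component of the open set $\Omega\setminus F$ has measure greater than $|\Omega|/2$. It therefore suffices to show that every component $T$ with $|T|\le|\Omega|/2$ lies in $B(z,Kr)$.

*Test functions.* If $(y,w)$ is a close pair with $y,w\notin F$, then $y$ and $w$ lie in the same component. To see this, rotate $w$ about $z$ along a shortest arc onto the ray from $z$ through $y$, and then move along that ray to $y$. This path avoids $F$. It stays in $\Omega$ because its distance to $y$ never increases.

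Let $f:\mathbb R^n\to[0,1]$ be $\Lambda$-Lipschitz and vanish on $F$, and put $u=f\chi_T$. For each close pair, either $u=0$ at both points or $u=f$ at both points. Since $\min\{1,t\}\le t^s$,
$$|u(y)-u(w)|\le|f(y)-f(w)|\le\Lambda^s|y-w|^s.\tag{5}$$
For any $c$, we have $|u-c|\ge1/2$ on $\{u=1\}$ or on $\Omega\setminus T$. The second set has at least the measure of the first. So (HSP) gives, for every gradient $g$ of $u$,
$$|\{u=1\}|^{1/q}\le C\|g\|_p.\tag{6}$$

*Upper volume bound.* Take $f=\min\{1,\operatorname{dist}(\cdot,F)/r\}$. As $f=1$ outside $B(z,2r)$, (5) shows that $r^{-s}\chi_{B(z,2r)}$ is a gradient of $u$. By (6),
$$|T\setminus B(z,2r)|^{1/q}\le Cr^{n/p-s}=Cr^{n/q}.$$
Hence $|T|\le Cr^n$.

*Lower volume bound.* Let $x\in T$, and put
$$R=\operatorname{dist}(x,F),\qquad V(\rho)=|T\cap B(x,\rho)|,\qquad \theta=\inf_{0<\rho\le R}\frac{V(\rho)}{\rho^n}.$$
Since $T$ is open, $\theta>0$. For $\rho\le R$ take $f(y)=\min\{1,(2-2|y-x|/\rho)_+\}$. Then $u$ vanishes outside $T\cap B(x,\rho)$, so by (5) it has the gradient $(2/\rho)^s\chi_{T\cap B(x,\rho)}$. By (6),
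$$\big(\theta(\rho/2)^n\big)^{1/q}\le V(\rho/2)^{1/q}\le C\rho^{-s}V(\rho)^{1/p}.$$
Thus $\theta^{1/q}\le C(V(\rho)/\rho^n)^{1/p}$. Taking the infimum over $\rho$ gives $\theta^{1/q}\le C\theta^{1/p}$. Since $p<q$, it follows that $\theta\ge1/C$.

The two bounds give $R^n\le C|T|\le Cr^n$, so $|x-z|=R+r\le Cr$. ∎

### Proof of (D)

Let $\gamma$ be the separation curve from $x$ to $o$. Let $z=\gamma(t)$ and $y\in\gamma([0,t])$. By Lemma 3 and the separation property, at least one of $y$ and $o$ lies in $B(z,KA\,d(z))$. If $o$ does, then $d(o)\le(1+KA)d(z)$, so $\operatorname{diam}\Omega\le Cd(z)$. In both cases
$$|y-z|\le C\,d(z).$$

Apply Lemma 1 to $\gamma$ with $\delta=d$. For $j\le i<N$, the last inequality gives
$$|x-x_j|\le Cr_j,\qquad r_j\le r_i+|x_j-x_i|\le Cr_i.$$
By Lemma 1(b), each dyadic interval contains $r_j$ for boundedly many $j$. Hence $\sum_{j\le i}r_j\le Cr_i$.

So the polygon $x_0x_1\cdots x_N$ has length at most $Cr_i$ up to $x_{i+1}$, while $d\ge3r_i/4$ on $[x_i,x_{i+1}]$. This polygon is a John curve. ∎

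### Proof of (E)

Fix $x$, with its curve $\gamma$ and slices $S_0,\dots,S_j$. Apply Lemma 1 to $\gamma$ with $\delta=d$. By (S3), each chain point $x_l$ lies in some $\overline{S_i}$ with $r_l\ge D_i/A$. By Lemma 1(b), each slice accounts for at most $(21A)^n$ indices $l<N$. Each segment $[x_l,x_{l+1}]$ has quasihyperbolic length at most $1/3$. Hence
$$k(x,o)\le N\le C(j+1).$$
It remains to prove $j\le CL(x)$, and we may assume $j\ge2$.

Define
$$\omega=\sum_{0<i<j}\frac{\chi_{S_i}}{D_i},\qquad u(y)=\inf_\beta\int_\beta\omega\,|dz|,$$
where $\beta$ ranges over rectifiable curves from $o$ to $y$. Then $u$ is locally Lipschitz, $u(o)=0$, and $u(x)\ge(j-1)/A$ by (S1).

Let $(y,w)$ be a close pair. If $[y,w]$ meets no $S_i$ with $0<i<j$, then $u(y)=u(w)$. Otherwise, among these slices that it meets, let $S_i$ have the least diameter, and pick $z\in[y,w]\cap S_i$. The slices are disjoint, so $\omega\le1/D_i$ on $[y,w]$. Also $|y-w|<d(z)\le AD_i$, by closeness and (S2). Hence
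$$|u(y)-u(w)|\le\frac{|y-w|}{D_i}\le A\min\left\{1,\frac{|y-w|^s}{D_i^s}\right\},\tag{7}$$
and $y$ lies in $U_i=\{\operatorname{dist}(\cdot,S_i)<AD_i\}$. It follows that
$$g=A\max_{0<i<j}D_i^{-s}\chi_{U_i}$$
is a gradient of $u$, and
$$\int_\Omega g^{n/s}\le C\sum_{0<i<j}D_i^{-n}|U_i|\le Cj.$$

By (HT), there is $c$ with $\int_\Omega\phi\big(|u-c|/(Cj^{s/n})\big)\le1$. For any $y\in\Omega$, the ball $B=B(y,d(y)/2)$ therefore contains a point $w$ with
$$|u(w)-c|\le Cj^{s/n}\big(\log(1+1/|B|)\big)^{1/\alpha}\le Cj^{s/n}L(y)^{1-s/n}.$$
Moreover $|u(y)-u(w)|\le A$ by (7). Apply this with $y=x$ and $y=o$. Since $L(x)\ge1$ and $L(o)$ is a constant,
$$\frac j{2A}\le u(x)-u(o)\le Cj^{s/n}L(x)^{1-s/n}.$$
So $j\le CL(x)$, and hence $k(x,o)\le CL(x)$. ∎
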